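# The exact rate at which randomly perturbed geodesics converge to Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-M. Li proved that the geodesic equation, perturbed by vertical noise of strength $\varepsilon^{-1/2}$, converges after rescaling to Brownian motion. We show that the smallest uniform distance achievable by a coupling of the two processes is $(\kappa_n+o(1))\,\varepsilon\log(1/\varepsilon)$. This holds on every complete, stochastically complete manifold, both for the paths and for their horizontal lifts. The constant $\kappa_n$ is explicit and depends only on the dimension. On compact manifolds the same asymptotic formula holds for every Wasserstein distance of finite order on path space.

## 1. Introduction

Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$. Give the orthonormal frame bundle $\pi:OM\to M$ its usual metric, and write $\operatorname{dist}$ for the distance in either space. Fix $T>0$, a frame $u_0$, a unit vector $e_0\in\mathbb R^n$, a matrix $\bar A\in\mathfrak{so}(n)$, and a basis $(A_l)$ of $\mathfrak{so}(n)$ that is orthonormal for $\operatorname{tr}AB^{\mathsf T}$. Li's equation [1] is

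$$du_t=H_{u_t}(e_0)\,dt+\varepsilon^{-1/2}\sum_lA_l^*(u_t)\circ dw^l_t+\bar A^*(u_t)\,dt. \tag{1.1}$$

Here $H(e)$ and $A^*$ are the basic horizontal and fundamental vertical vector fields. Let $U^\varepsilon$ be the horizontal lift through $u_0$ of $t\mapsto\pi(u_{t/\varepsilon})$. Let $U$ solve $dU=H_U(\circ\,dW)$ from $u_0$, where $W$ is a Brownian motion in $\mathbb R^n$ with covariance $\sigma^2\mathrm{Id}$ and

$$\sigma^2=\frac8{n(n-1)}.$$

### Previous results

- Li [1, Theorem 1.1] proved that $U^\varepsilon\to U$ in law, assuming positive injectivity radius and a local bound on the Hessian of the distance.
- Angst, Bailleul and Tardif [2] proved convergence in law on every complete, stochastically complete manifold. They take $\bar A=0$ and note that their method allows a drift. Perruchaud [3] treated anisotropic velocities. These results give no rate.
- For a class of equations containing (1.1), Li [4] proved Wasserstein convergence on path space, without a rate. At a fixed time she obtained the rate $\varepsilon\sqrt{\log(1/\varepsilon)}$ for $C^4$ test functions, and the rate $\varepsilon^a$, $a<1/4$, in the 1-Wasserstein distance.
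- For other fast–slow systems, known path-space rates include $\varepsilon^{1/3-\delta}$ in Prokhorov distance for a scalar slow variable [5], and an almost sure rate $\varepsilon^\delta$, for some $\delta>0$, in several dimensions [6].
- For sums of $N$ terms, Gaussian approximation with error $O(\log N)$ is due to Komlós, Major and Tusnády [7]. It was extended to independent vectors in [8] and to real functionals of Markov chains in [9]. The Erdős–Rényi law [10] shows that this order is optimal. These theorems do not identify the best constant, and they do not control the Lévy area, which matters on a curved manifold. Related couplings for Lévy areas appear in numerical work [11, 12].

### New results

For $\lambda\in\mathbb R^n$, let $\Lambda(\lambda)$ be the largest eigenvalue of $\frac14\Delta_{S^{n-1}}+\lambda\cdot v$, acting on functions of $v\in S^{n-1}$. Put

$$I(x)=\sup_\lambda\{\lambda\cdot x-\Lambda(\lambda)\},\qquad 
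\kappa_n=\max_{0<|x|<1}\frac{\big|\sqrt{2\sigma^2I(x)}-|x|\big|}{I(x)},\qquad \rho_\varepsilon=\varepsilon\log\frac1\varepsilon .$$

Section 2 shows that $\sigma^2/2<\kappa_n<\infty$.

**Theorem 1.** Let $M$ be complete and stochastically complete, and let $\varepsilon\to0$.

**(a)** There are couplings of $U^\varepsilon$ and $U$ under which both

$$\rho_\varepsilon^{-1}\sup_{t\le T}\operatorname{dist}(U^\varepsilon_t,U_t)\quad\text{and}\quad \rho_\varepsilon^{-1}\sup_{t\le T}\operatorname{dist}(\pi U^\varepsilon_t,\pi U_t)$$

converge in probability to $\kappa_n$.

**(b)** For every family of couplings and every $\delta>0$,

$$\mathbb P\Big(\sup_{t\le T}\operatorname{dist}(\pi U^\varepsilon_t,\pi U_t)\le(\kappa_n-\delta)\rho_\varepsilon\Big)\to0 .$$

**(c)** Suppose that $M$ is compact or $M=\mathbb R^n$. Let $\mathcal W_p$ be the Wasserstein distance between path laws for the uniform metric on $[0,T]$. For every $1\le p<\infty$,

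$$\mathcal W_p(U^\varepsilon,U)\sim\mathcal W_p(\pi U^\varepsilon,\pi U)\sim\kappa_n\,\varepsilon\log(1/\varepsilon).$$

The constant does not depend on the geometry, nor on $T$, $\bar A$ or $p$. Stochastic completeness is needed for $U$ to be defined on $[0,T]$. To my knowledge, the order $\rho_\varepsilon$ is new on curved manifolds, and the exact constant is new even on $\mathbb R^n$.

The upper bounds come from a single Euclidean coupling. Let $g_s\in SO(n)$ solve

$$dg_s=\sum_lg_sA_l\circ dw^l_s+\varepsilon g_s\bar A\,ds,\qquad g_0=\mathrm{Id}.$$

Put $Z_s=\int_0^sg_{s'}e_0\,ds'$ and $Z^\varepsilon_t=\varepsilon Z_{t/\varepsilon^2}$. By [1, Lemma 3.1], we may realize $U^\varepsilon$ as the solution of $dU^\varepsilon=H_{U^\varepsilon}(dZ^\varepsilon)$.

For vector fields $V=(V_1,\dots,V_n)$ in $C_b^\infty(\mathbb R^d;\mathbb R^d)$, let $Y^X$ solve $dY=V(Y)\circ dX$ from a fixed point. Write $\|X\|^*_p=\|\sup_t|X_t|\|_{L^p}$.

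**Theorem 2.** There are couplings of $Z^\varepsilon$ and $W$ on $[0,T]$ such that, for every $p<\infty$ and every $V$,

$$\|Z^\varepsilon-W\|_p^*\le(\kappa_n+o(1))\rho_\varepsilon,\qquad
\big\|Y^{Z^\varepsilon}-Y^W-V(Y^W)(Z^\varepsilon-W)\big\|^*_p=o(\rho_\varepsilon).$$

As in [7], we construct the coupling from coarse scales to fine ones. At the scale where large deviations appear, we use a map that matches the two rate functions. The estimate for this coupling loses a factor two, because the error is forced to vanish at the ends of blocks. An approximate rotation of Gaussian space removes that factor. Finally, consecutive approximations in the construction are jointly adapted block by block, so martingale estimates control the nonlinear equation.

## 2. The fast process

In this section $g_0$ is arbitrary. The generator of $g$ is $\mathcal L_\varepsilon=\frac12\Delta_{SO(n)}+\varepsilon\bar A$, and Haar measure is invariant. Put $e_\varepsilon=(\frac{n-1}4-\varepsilon\bar A)^{-1}e_0$. Since $\sum_l A_l^2=-\frac{n-1}2\mathrm{Id}$,

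$$S_s:=Z_s+(g_s-g_0)e_\varepsilon=\sum_l\int_0^sgA_le_\varepsilon\,dw^l$$

is a martingale. Its bracket has bounded density $\Sigma(g)=\sum_l(gA_le_\varepsilon)^{\otimes2}$. The Haar mean of $\Sigma$ is $\sigma_\varepsilon^2\mathrm{Id}$, where $\sigma_\varepsilon^2=\frac{n-1}{2n}|e_\varepsilon|^2=\sigma^2+O(\varepsilon)$.

Let $\xi\in(\mathbb R^n)^k$ list the increments of $S$ on $k$ consecutive intervals of length $t$. The exponential martingale gives $\mathbb Ee^{\langle z,\xi\rangle}\le e^{Ct|z|^2}$. Integrating against a Gaussian in $z$, we get

$$\mathbb E\exp(c|\xi|^2/t)\le2^{nk}, \tag{2.1}$$

with $c>0$ independent of $k,t,\varepsilon,g_0$.

For real $\lambda$, the self-adjoint operator $\mathcal L_0+\lambda\cdot ge_0$ has a simple top eigenvalue with a positive eigenfunction. By uniqueness, this eigenfunction depends only on $v=ge_0$, so the eigenvalue is $\Lambda(\lambda)$. The function $\Lambda$ is smooth and radial. Its Hessian is positive definite by the second-order perturbation formula, because $\zeta\cdot v$ is nonconstant for $\zeta\neq0$. Moreover,

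$$|\lambda|-\Lambda(\lambda)=\inf_{\|f\|_2=1}\int_{S^{n-1}}\Big(\tfrac14|\nabla f|^2+|\lambda|(1-v_1)f^2\Big).$$

As $|\lambda|\to\infty$, this is $o(|\lambda|)$, and it tends to infinity by Rellich's theorem. Hence $\nabla\Lambda$ is a diffeomorphism onto the open unit ball. On that ball $I$ is smooth, has positive definite Hessian, and tends to infinity at the boundary. We write $I(r)$ for its value on $|x|=r$.

**Lemma 3.** Fix $r_0<1$. For small $\varepsilon$, large $t$ and $|x|\le r_0$, the density of $(g_t,S_t)$ given $g_0=g$ satisfies, uniformly,

$$p_t(g,g',tx)=(2\pi\sigma_\varepsilon^2t)^{-n/2}\exp\Big\{-tI_\varepsilon(x)+(\alpha(g)+\beta(g'))\cdot x+O(t^{-1}+|x|^2)\Big\}. \tag{2.2}$$

The functions $\alpha,\beta$ have Haar mean zero and are bounded uniformly in $\varepsilon$. The function $I_\varepsilon$ is smooth and radial, with $I_\varepsilon(0)=0$ and $\nabla^2I_\varepsilon(0)=\sigma_\varepsilon^{-2}\mathrm{Id}$. It converges to $I$ with all derivatives as $\varepsilon\to0$.

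In addition, for $0<r<1$ and uniformly in $g_0$,

$$t^{-1}\log\mathbb P(|S_t|\ge rt)\to-I(r)\qquad(t\to\infty,\ \varepsilon\to0). \tag{2.3}$$

*Proof.* We use the classical spectral and saddle-point method.

The diffusion $(g,Z)$ satisfies the parabolic Hörmander condition uniformly in $\varepsilon\le1$. Indeed, modulo directions tangent to $SO(n)$, its brackets include $gA_le_0$ and $gA_l^2e_0$, which span $\mathbb R^n$. For $1\le t\le2$, the density $p_t$ therefore has uniformly bounded derivatives [13]. Its support is also uniformly bounded.

Consider the semigroup $\mathcal P^z_tf(g)=\mathbb E_g[e^{z\cdot S_t}f(g_t)]$, where $z=\lambda+i\zeta$ and $\lambda$ lies in a fixed compact set. Its kernel $\hat p^z_t$ is $O((1+|\zeta|)^{-n-1})$ for $1\le t\le2$. By splitting off a unit of time at each end, we can turn $L^2$ operator bounds into pointwise kernel bounds.

The generator of $\mathcal P^z$ is conjugate to $\mathcal L_\varepsilon+z\cdot ge_0$. This family is analytic in $(\varepsilon,z)$ and has compact resolvent. For $\varepsilon=0$ and $\zeta\ne0$, every eigenvalue has real part strictly below $\Lambda(\lambda)$. To see this, take the real part of the quadratic form. Equality would force the eigenfunction to be the positive ground state, and then $\zeta\cdot ge_0$ would be constant.

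Use analytic perturbation theory [14] for small $\zeta$, upper semicontinuity of the spectral radius on compact annuli, and the kernel bound for large $\zeta$. For some $c,\zeta_0>0$ and all $t\geq3$, this gives

$$\begin{aligned}
\hat p_t^z&=e^{t\Lambda_\varepsilon(z)}q_z+O\big(e^{t(\Lambda_\varepsilon(\lambda)-c)}\big)&&(|\zeta|\le\zeta_0),\\
|\hat p_t^z|&\le Ce^{t(\Lambda_\varepsilon(\lambda)-c)}(1+|\zeta|)^{-n-1}&&(|\zeta|\ge\zeta_0).
\end{aligned}$$

Here $\Lambda_\varepsilon$ is the perturbed eigenvalue and $q_z(g,g')$ is the kernel of its rank-one eigenprojection. Both are analytic in $z$, with uniform bounds. On real arguments $\Lambda_\varepsilon$ is radial, by left invariance, and converges smoothly to $\Lambda$. Its Hessian at zero is the asymptotic covariance $\sigma_\varepsilon^2\mathrm{Id}$.

The kernel $\hat p_1^\lambda$ is bounded above and below, because $g$ is elliptic and $S_1$ is bounded. So $\hat p_t^\lambda$, and hence $q_\lambda$, varies in $(g,g')$ by a bounded factor. Since $q_\lambda$ has trace one, $q_\lambda\asymp1$.

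Choose $\lambda$ with $\nabla\Lambda_\varepsilon(\lambda)=x$, and put $I_\varepsilon(x)=\lambda\cdot x-\Lambda_\varepsilon(\lambda)$. Apply Fourier inversion and expand at $\zeta=0$. The terms of order $t^{-1/2}$ are odd and integrate to zero, so

$$p_t(g,g',tx)=\frac{e^{-tI_\varepsilon(x)}}{(2\pi t)^{n/2}\sqrt{\det\nabla^2\Lambda_\varepsilon(\lambda)}}\big(q_\lambda(g,g')+O(t^{-1})\big).$$

The determinant is $\sigma_\varepsilon^{2n}e^{O(|x|^2)}$. Since $q_\lambda$ has rank one and $q_0=1$, we have $\log q_\lambda=(\alpha(g)+\beta(g'))\cdot x+O(|x|^2)$. The trace condition gives $\int(\alpha+\beta)=0$, so both functions can be taken centred. This proves (2.2).

The lower bound in (2.3) follows from (2.2). The upper bound follows from $\mathbb Ee^{\lambda\cdot S_t}\le Ce^{t\Lambda_\varepsilon(\lambda)}$ and a finite net of directions. ∎

In particular, $2\sigma^2I(x)=|x|^2+O(|x|^4)$. The ratio defining $\kappa_n$ therefore tends to zero both as $|x|\to0$ and as $|x|\to1$, and its maximum is finite. Taking $I(x)=2/\sigma^2$ shows that $\kappa_n>\sigma^2/2$.

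## 3. A Gaussian coupling lemma

**Lemma 4.** Let $\gamma$ be the standard Gaussian measure in dimension $d$, let $\nu$ be a probability measure, and let $\Omega$ be a Borel set. Suppose that on $\Omega$ the measure $\nu$ is a constant multiple of $f\gamma$, where

$$|\log f(y)|\le a+\delta|y|^2,\qquad a\ge0,\quad0<\delta\le\tfrac18 .$$

For every $r\ge1$ there is a coupling $(\xi,\zeta)$ of $\nu$ and $\gamma$ such that

$$\mathbb P\big(|\xi-\zeta|>C_*(a+d\delta+r\delta)\big)\le e^{-r^2/2}+\nu(\Omega^c)+2^d\gamma(\Omega^c).$$

The constant $C_*$ is absolute.

*Proof.* Extend $f$ by $e^{-a-\delta|y|^2}$ outside $\Omega$, and let $\tilde\nu$ be the normalization of $f\gamma$. Then $\tilde\nu(\Omega^c)\le2^d\gamma(\Omega^c)$. The measures $\nu$ and $\tilde\nu$ are proportional on $\Omega$, so their total variation distance is at most $\nu(\Omega^c)+2^d\gamma(\Omega^c)$. It remains to couple $\tilde\nu$ with $\gamma$.

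The density of $\tilde\nu$ satisfies $|\log\tilde f|\le2a+2d\delta+\delta|y|^2$. Put $A=2a+4d\delta$. Since $\int e^{|y|^2/4}d\gamma=2^{d/2}$, Hölder's inequality gives, for every Borel set $E$,

$$e^{-A}\gamma(E)^{1+4\delta}\le\tilde\nu(E)\le e^A\gamma(E)^{1-4\delta}. \tag{3.1}$$

Let $E^s$ be the open $s$-neighbourhood of $E$, and suppose that $\gamma(E^s)=e^{-b}\le\frac12$. The Gaussian isoperimetric inequality [15] gives

$$\gamma(E)\le\exp\big(-b-cs\sqrt{1+b}\big)$$

with an absolute $c>0$. Here we use that the normal distribution function is log-concave, and that its logarithmic derivative is at least $c\sqrt{1+b}$ at the point where it equals $e^{-b}$.

Take $cs=2A+8r\delta$. If $b\le r^2$, then $cs\sqrt{1+b}\ge2A+8\delta b$, and (3.1) yields $\tilde\nu(E)\le\gamma(E^s)$ and $\gamma(E)\le\tilde\nu(E^s)$. If $b>r^2$, both $\tilde\nu(E)$ and $\gamma(E)$ are at most $e^{-r^2/2}$. So in either case

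$$\tilde\nu(E)\le\gamma(E^s)+e^{-r^2/2},\qquad\gamma(E)\le\tilde\nu(E^s)+e^{-r^2/2}.$$

Now let $E$ be any closed set, and put $E'=(E^{2s})^c$. The sets $E^s$ and $(E')^s$ are disjoint, so one of them has Gaussian measure at most $\frac12$. Applying the first inequality to $E$, or the second to $E'$, gives

$$\tilde\nu(E)\le\gamma(E^{2s})+e^{-r^2/2}.$$

By Strassen's theorem [16], this inequality for all closed $E$ gives a coupling with $\mathbb P(|\xi-\zeta|>2s)\le e^{-r^2/2}$. ∎

If $\nu$ depends measurably on a parameter, the coupling can be chosen measurably, after doubling $C_*$. For this, select an optimal plan for a continuous cost that vanishes below the threshold and equals one above twice the threshold [17, Corollary 5.22].

## 4. Comparing solutions block by block

Fix $V$ and $p\ge4$. For a continuous semimartingale $X$, the solution $Y^X$ is the limit in probability of its Wong–Zakai approximations. It therefore does not depend on the filtration used to construct it.

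Let $h\le T$. Call a process $X$ on $[0,h]$, with $X_0=0$, **$\Gamma$-regular** if in some filtration it is the sum of

- a continuous martingale whose bracket has density at most $\Gamma^2$, and
- a continuous adapted process $A$ whose total variation satisfies $\mathbb E\exp(|A|_{\rm var}^2/(\Gamma^2h))\le2$.

A Brownian bridge $X$ is regular, since the variation $\int_0^h|X_t|(h-t)^{-1}dt$ of its drift has sub-Gaussian norm $O(\sqrt h)$. It remains regular after adding an independent path whose variation has sub-Gaussian norm $O(\sqrt h)$: put that path in the initial $\sigma$-field.

Let $\Phi_t$ be the flow driven by a $\Gamma$-regular $X$. All moments of $\sup_t|(\nabla\Phi_t)^{\pm1}|$ are bounded, since the logarithms of these norms are at most $C(1+|A|_{\rm var})$ plus a martingale with bounded bracket. Iterating Itô's formula and applying the Burkholder–Davis–Gundy (BDG) inequality gives the usual expansions:

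$$\Phi_t(y)=y+V(y)X_t+\sum_{i,j}\nabla_{V_i}V_j(y)\int_0^tX^i\circ dX^j+O(h^{3/2}), \tag{4.1}$$

$$\nabla\Phi_t(y)=\mathrm{Id}+\sum_i\nabla V_i(y)X^i_t+O(h), \tag{4.2}$$

$$(\nabla\Phi_t(y))^{-1}V_j(\Phi_t(y))=V_j(y)+\sum_i[V_i,V_j](y)X^i_t+O(h). \tag{4.3}$$

The remainders are bounded in every $\|\cdot\|_q^*$, uniformly in $y$, with constants depending only on $q,\Gamma,T,n,d$ and $\|V\|_{C^4}$. In the same sense $X=O(\sqrt h)$, and the iterated integrals are $O(h)$.

Write $\mathcal A^{ij}(X)=\frac12\int_0^h(X^idX^j-X^jdX^i)$ for the Lévy area. For two drivers $X,X'$ with flows $\Phi,\Phi'$, consider the following bounds, uniform in $y$:

$$\|\Phi'(y)-\Phi(y)-V(y)(X'-X)\|^*_p\le\theta\sqrt h,\qquad|\mathbb E[\Phi'_h(y)-\Phi_h(y)]|\le\theta h. \tag{4.4}$$

**Lemma 5.** Let $X$ and $X'$ be $\Gamma$-regular.

(i) If $X_h=X'_h$ and both areas have mean zero, then (4.4) holds with $\theta=C\sqrt h$, under any such coupling.

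(ii) Suppose that they are regular in a common filtration and that $D=X'-X$ has finite variation. Then the first bound in (4.4) holds with $\theta=C\||D|_{\rm var}\|_{L^{2p}}$. If also $D_h=0$, then

$$\Phi'_h(y)-\Phi_h(y)=\sum_{i<j}[V_i,V_j](y)\big(\mathcal A^{ij}(X')-\mathcal A^{ij}(X)\big)+O_{L^p}(\theta h).$$

*Proof.* Part (i) follows from (4.1), because the endpoint determines the symmetric part of the iterated integral.

For (ii), each $X^u=X+uD$, $0\le u\le1$, is $\Gamma$-regular. Variation of constants gives

$$\partial_u\Phi^u_t=\nabla\Phi^u_t\int_0^t(\nabla\Phi^u_s)^{-1}V(\Phi^u_s)\,dD_s .$$

By (4.2), (4.3) and Hölder's inequality, this is $V(y)D_t+O(\theta\sqrt h)$. If $D_h=0$, its value at $t=h$ is

$$\sum_{i,j}[V_i,V_j](y)\int_0^hX^{u,i}\,dD^j+O(\theta h).$$

Integration by parts gives $\partial_u\mathcal A^{ij}(X^u)=\int_0^h(X^{u,i}dD^j-X^{u,j}dD^i)$. Now integrate in $u$. ∎

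The next lemma is a version of Milstein's local-to-global argument [18].

**Lemma 6.** Let $X$ and $X'$ agree at the points $t_i$ of a partition of $[0,T]$ whose intervals have lengths in $[h/2,h]$. Let $(\mathcal F_i)$ be a filtration such that both paths up to $t_i$ are $\mathcal F_i$-measurable. Suppose that, given $\mathcal F_i$, their increment processes on $[t_i,t_{i+1}]$ satisfy (4.4), and that the one for $X$ is $\Gamma$-regular with centred endpoint. Then

$$\big\|Y^{X'}-Y^X-V(Y^{X'}_{\lfloor\cdot\rfloor})(X'-X)\big\|_p^*\le C\theta,$$

where $\lfloor t\rfloor$ is the last partition point up to $t$, and $C=C(p,V,T,\Gamma)$.

*Proof.* Put $\Delta_i=Y^{X'}_{t_i}-Y^X_{t_i}$. On the $i$th block, write the expression to be estimated as $\Delta_i+\mathcal R_i(t)$. Apply (4.4) at $Y^{X'}_{t_i}$, and integrate (4.2) along the segment from $Y^X_{t_i}$ to $Y^{X'}_{t_i}$. This gives

$$\mathbb E\big[\sup_t|\mathcal R_i(t)|^p\mid\mathcal F_i\big]^{1/p}\le C\sqrt h\,(|\Delta_i|+\theta),\qquad
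\big|\mathbb E[\mathcal R_i(t_{i+1})\mid\mathcal F_i]\big|\le Ch(|\Delta_i|+\theta).$$

Since $\Delta_{i+1}-\Delta_i=\mathcal R_i(t_{i+1})$, the discrete BDG inequality yields

$$\Big\|\max_{i\le l}|\Delta_i|\Big\|_{L^p}^2\le Ch\sum_{i<l}\big(\|\Delta_i\|_{L^p}^2+\theta^2\big).$$

Gronwall's lemma bounds the left side by $C\theta^2$. Finally,

$$\sum_i\mathbb E\sup_t|\mathcal R_i(t)|^p\le Ch^{p/2-1}\theta^p\le C\theta^p.\qquad∎$$

From now on put

$$N=T/\varepsilon^2,\qquad L=\log N,\qquad\text{so that}\qquad\varepsilon L/2\sim\rho_\varepsilon.$$

For a path $X$ on $[0,N]$, the symbol $Y^X$ means the solution of $dY=\varepsilon V(Y)\circ dX$. Lemmas 5 and 6 apply to it after the rescaling $X\mapsto\varepsilon X_{\cdot/\varepsilon^2}$.

**Lemma 7.** $\|Y^Z-Y^S\|^*_p\le C\varepsilon$.

*Proof.* For $Y=Y^Z$, Itô's formula gives

$$d\big(Y+\varepsilon V(Y)ge_\varepsilon\big)=\varepsilon V(Y)\,dS+\varepsilon^2\sum_{i,j}\nabla_{V_i}V_j(Y)\big(\tfrac12\Sigma^{ij}+f^{ij}\big)(g)\,ds,$$

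where $f=ge_0\otimes ge_\varepsilon-\frac12\Sigma$. Without $f$, the right side is the Itô form of the equation for $Y^S$.

At $\varepsilon=0$, the Haar mean of $f$ is $(\frac4{n(n-1)}-\frac{\sigma^2}2)\mathrm{Id}=0$. So $f=\mathcal L_\varepsilon\varphi+O(\varepsilon)$ for a fixed smooth $\varphi$. Apply Itô's formula to $\varepsilon^2\nabla_{V_i}V_j(Y)\varphi^{ij}(g)$. It shows that the integral of the $f$ term has $\|\cdot\|_p^*$ norm $O(\varepsilon^2+\varepsilon^2\sqrt N+\varepsilon^3N)=O(\varepsilon)$. The BDG inequality and Gronwall's lemma finish the proof. ∎

## 5. Proof of Theorem 2

### 5.1 Parameters and notation

Until the last paragraph of this section, write $I,\sigma$ for $I_\varepsilon,\sigma_\varepsilon$. Brownian motions and bridges have this variance parameter.

Fix, in order, $p\ge4$, $\eta\in(0,1)$, an integer $R\ge2$, and a sufficiently large $K$. Then let $\varepsilon$ be small. All constants may depend on $n,\bar A,T,p,V$. Their further dependence is as follows:

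- $C_0$ is independent of $\eta,R,K$.
- $C$ and unmarked $O(\cdot)$ may depend on $\eta$.
- $C_R$ and $O_R(\cdot)$ may depend on $\eta,R$.
- $O_K(\cdot)$ may depend on $\eta,R,K$.

Let $J$ be the largest integer with $NR^{-J}\ge K\eta L$. Define

$$m_j=NR^{j-J}\quad(0\le j\le J),\qquad k=2\Big\lceil\frac{m_0}{2\eta L}\Big\rceil,\qquad m=\frac{m_0}k .$$

Then $J\le L/\log R$, $K\le k\le RK+2$ and $\eta L/2\le m\le\eta L$. Also put $r=C_0\sqrt L$, with a sufficiently large constant.

The intervals of the grid $m_j\mathbb Z$ in $[0,N]$ are the **blocks of level $j$**. Those of $m\mathbb Z$ are the **cells**. The **slope** of a path on an interval is its increment divided by the length. The **boundary data** of a block are the values $g,g'$ of the fast process at its ends, together with the slope $b$ of $S$ on it.

On $(\mathbb R^n)^l$, write $|\cdot|_1$, $|\cdot|$ and $|\cdot|_\infty$ for the $\ell^1,\ell^2,\ell^\infty$ norms of the sequence of Euclidean lengths. Let $P$ subtract the mean from each coordinate, and let $\mathcal H$ be its range. Note that $|Pv|_1\le2|v|_1$.

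An event attached to a block is **exceptional** if its probability is $O_K(N^{-4p})$, uniformly in the initial value of $g$. There are $O(N)$ blocks. The suprema and the one-block variations estimated below are all $O_K(\sqrt N)$ in $L^{4p}$. By Hölder's inequality, exceptional events therefore contribute $O_K(N^{-1/2})$ to the $L^p$ norms over $[0,N]$ and to the $L^{2p}$ norms on one block. This is absorbed in every bound below.

### 5.2 The coarse levels

A block of level $j\ge1$ consists of $R$ intervals of length $t=m_{j-1}$. Let $x$ list the slopes of $S$ on them, and put $\hat x=Px$. By (2.1), $|b|$ and $|\hat x|$ are at most $r/\sqrt t$ outside an exceptional event. Note that $r^2/t\le C/K$ is small.

Multiply $R$ copies of (2.2) and integrate over the intermediate values of $g$. Since $\alpha$ and $\beta$ are centred,

$$\int\exp\{\beta(g'')\cdot x_i+\alpha(g'')\cdot x_{i+1}\}\,dg''=e^{O(r^2/t)}.$$

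In the stated range, the density of $\hat x$ given the boundary data is therefore proportional to

$$\exp\Big\{-t\sum_iI(b+\hat x_i)+\alpha(g)\cdot\hat x_1+\beta(g')\cdot\hat x_R+O_R(r^2/t)\Big\}.$$

We have $\sum_i\hat x_i=0$ and $\sigma^2\nabla^2I(v)=\mathrm{Id}+O(|v|^2)$. Hence

$$\sum_iI(b+\hat x_i)=RI(b)+\big(1+O(r^2/t)\big)\frac{|\hat x|^2}{2\sigma^2}.$$

Put $\mu=\sigma^2P(\alpha(g),0,\dots,0,\beta(g'))$. Completing the square shows that Lemma 4 applies on $\mathcal H$ to the conditional law of $(t\hat x-\mu)/(\sigma\sqrt t)$, with $a=\delta=C_Rr^2/t$. The set $\Omega$ corresponds to $|\hat x|\le r/\sqrt t$. Averaged over the boundary data, the failure probability in that lemma is exceptional. For exceptional boundary data we use the independent coupling, here and below.

We obtain a centred Gaussian vector $\hat y\in\mathcal H$ with covariance $(\sigma^2/t)\mathrm{Id}_{\mathcal H}$, independent of the boundary data. Outside an exceptional event,

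$$|t(\hat x-\hat y)-\mu|_1\le C_Rr^3/\sqrt t.\qquad\text{Always, }|\mu|_1\le C_0. \tag{5.1}$$

It is important that the last bound does not depend on $R$.

Similarly, (2.2) and Lemma 4 apply to $S_N/(\sigma\sqrt N)$ on the ball of radius $r$, with $a=\delta=CN^{-1/2}$. They give a centred Gaussian $B_N$ with covariance $\sigma^2N\,\mathrm{Id}$ such that, outside an exceptional event,

$$|S_N-B_N|\le Cr. \tag{5.2}$$

### 5.3 Level zero: matching the rate functions

For $b,v\in\mathbb R^n$ define, as in the Morse lemma,

$$Q_b(v)=2\int_0^1(1-s)\nabla^2I(b+sv)\,ds,\qquad F_b(v)=\sigma Q_b(v)^{1/2}v .$$

This map is smooth in $(b,v)$, and

$$|F_b(v)|^2=2\sigma^2\big(I(b+v)-I(b)-\nabla I(b)\cdot v\big).$$

By radial symmetry, $F:=F_0$ is given by $F(v)=\sqrt{2\sigma^2I(v)}\,v/|v|$. Its derivative is symmetric and positive definite. Since $I$ is even, on compact sets we have

$$|F_b(v)-v|\le C(|b|^2+|v|^2)|v|,\qquad|F_b(v)-F(v)|\le C|b|(|b|+|v|)|v|. \tag{5.3}$$

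Put $\psi=F^{-1}-\mathrm{id}$. For small $\varepsilon$ it is defined on any prescribed ball. It has the form $\psi(v)=\chi(v)v$, with a scalar function satisfying $\chi(v)=O(|v|^2)$ and $\nabla\chi(v)=O(|v|)$. On any fixed ball,

$$|\psi(v)|\le(\kappa_n+o(1))\frac{|v|^2}{2\sigma^2}. \tag{5.4}$$

At $\varepsilon=0$ this is the definition of $\kappa_n$. The general case follows from $C^2$ convergence, because $\psi$ and $\nabla\psi$ vanish at zero.

We apply these maps coordinatewise on $(\mathbb R^n)^k$. On sets bounded in $\ell^2$, uniformly in $k$,

$$|\psi(v)-\psi(v')|_1\le C|v-v'|_\infty . \tag{5.5}$$

Consider a block of level zero. Let $x$ list the slopes of $S$ on its $k$ cells, and put $\hat x=Px$.

**Lemma 8.** We can couple $\hat x$ with a centred Gaussian $\hat y\in\mathcal H$, of covariance $(\sigma^2/m)\mathrm{Id}_{\mathcal H}$ and independent of the boundary data, so that outside an exceptional event

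$$|\hat x-\hat y-P\psi(\hat y)|_1\le Ck^{-1/2}.$$

*Proof.* By (2.1) and (2.3), outside an exceptional event we have $|x|\le C$ and $|x|_\infty\le r_1$, where $r_1=r_1(p,\eta)<1$. Then $|b|\le Ck^{-1/2}$, and $\hat x$ lies in the convex set

$$\mathcal K=\Big\{v\in\mathcal H:\sum_iI(v_i)\le\ell^2\Big\},$$

provided $\ell=\ell(p,\eta)$ is large enough. For $v\in\mathcal K$ we have $|v|\le C$, and all the points $b+v_i$ lie in a fixed compact subset of the open unit ball.

Summing (5.3) and using $|v|_1\le\sqrt k|v|$, we get

$$|F_b(v)-v|_1\le C|v|,\qquad|F_b(v)-F(v)|_1\le Ck^{-1/2}. \tag{5.6}$$

In particular, the coordinates of $F_b(v)$ have mean $O(|v|/k)$. Since $|F_b(v)|\asymp|v|$, the map $\Theta=PF_b:\mathcal K\to\mathcal H$ satisfies

$$|\Theta(v)|^2=\big(1+O(1/k)\big)\,2\sigma^2\sum_i\big(I(b+v_i)-I(b)\big). \tag{5.7}$$

For large $K$, the derivative $\nabla F_b$ is close to the positive definite matrix $\nabla F$. So $\Theta$ is Lipschitz and strongly monotone on $\mathcal K$. It is therefore a diffeomorphism onto its image, with Jacobian determinant $e^{O_K(1)}$. Moreover $\Theta(0)=0$, and $|\Theta|\ge\sigma\ell$ on $\partial\mathcal K$ by (5.6). Its image thus contains the ball of radius $\sigma\ell$.

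By (2.2), the conditional density of $\hat x$ on $\mathcal K$ is proportional to $\exp\{-m\sum_i I(b+v_i)+O_K(1)\}$. By (5.7), Lemma 4 applies to $\sqrt m\,\Theta(\hat x)/\sigma$, with

$$\Omega=\sqrt m\,\Theta(\mathcal K)/\sigma,\qquad a=O_K(1),\qquad\delta=C/k .$$

When $\hat x\notin\mathcal K$, we assign this variable a value outside $\Omega$. For large $\ell$ the failure probability is exceptional. Since $r\le C\sqrt m$ and $m\to\infty$, we otherwise have

$$|\Theta(\hat x)-\hat y|\le m^{-1/2}\big(O_K(1)+Cr/k\big)\le C/k .$$

Together with (5.6), this gives $|PF(\hat x)-\hat y|_1\le Ck^{-1/2}$ and $|F(\hat x)-\hat y|_\infty\le Ck^{-1/2}$. Finally use $\hat x=PF(\hat x)+P\psi(F(\hat x))$ and (5.5). ∎

### 5.4 Assembling a Brownian motion

Given the path $g$, sample each $\hat y$ from its coupling kernel, which depends on $\hat x$ and the boundary data. Use independent auxiliary randomness for each block. Sample $B_N$ given $S_N$ in the same way.

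Let $\mathcal G_j$ be generated by $(g,S)$ on $m_j\mathbb Z$, together with the auxiliary randomness of $B_N$ and of the levels above $j$. Given $\mathcal G_j$, the pieces of $(g,S)$ on the blocks of level $j$ are independent, and their increment laws depend only on the boundary data. So the vectors $\hat y$ of level $j$ are independent Gaussians, and they are independent of $\mathcal G_j$.

For $j\geq1$ these vectors are $\mathcal G_{j-1}$-measurable, and $\mathcal G_j\subset\mathcal G_{j-1}$. By induction, all the vectors $\hat y$ of levels at most $j$ are mutually independent and independent of $\mathcal G_j$.

Let $G^j$ be the piecewise linear path that vanishes on $m_j\mathbb Z$ and has slopes $\hat y$ in each block of level $j$. Let $G^{-1}$ consist of further independent Brownian bridges on the cells. Let $S^{(j)}$ be the linear interpolation of $S$ on $m_j\mathbb Z$. Define

$$X^j=S^{(j)}+\sum_{i=-1}^jG^i,\qquad B_s=\frac sNB_N+\sum_{i=-1}^JG^i_s .$$

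By Lévy's construction, $B$ is a Brownian motion. Likewise, $X^j-S^{(j)}$ consists of independent Brownian bridges on the blocks of level $j$, and is independent of $\mathcal G_j$.

The path $X^{j-1}-X^j$ vanishes on $m_j\mathbb Z$ and has slopes $\hat x-\hat y$. Put $\theta_j=C_0+C_Rr^3/\sqrt{m_{j-1}}$. Then (5.1) and (5.2) give

$$\|X^{j-1}-X^j\|_p^*\le\theta_j,\qquad\|X^J-B\|^*_{2p}\le Cr,\qquad
\sum_{j=1}^J\theta_j\le\Big(\frac{C_0}{\log R}+\frac{C_R}{\sqrt K}\Big)L. \tag{5.8}$$

### 5.5 Removing the factor two

A **shifted block** is the interval between the midpoints of two consecutive blocks of level zero. Put $\tau_i=1$ on its first $k/2$ cells and $\tau_i=-1$ on the others. Let $\Pi$ be the orthogonal projection

$$(\Pi v)_i=\frac{\tau_i}k\sum_l\tau_lv_l .$$

Its range lies in $\mathcal H$, and

$$|\Pi v|_1\le|v|_1,\qquad|\Pi v|\le k^{-1/2}|v|_1,\qquad|\Pi v|_\infty\le k^{-1/2}|v| .$$

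Regard $\chi(v)$ as the diagonal operator with entries $\chi(v_i)$. On a large fixed ball in $\mathcal H$, with radius depending on $p$ and $\eta$, define

$$\Xi(v)=v-\Pi\psi(v)+P\chi(v)\Pi v .$$

The bounds on $\Pi$ and $\chi$ give

$$|P\chi(v)\Pi v|_1\le Ck^{-1/2}|v|,\qquad|\Xi(v)-v|\le Ck^{-1/2}|v|,\qquad\|\nabla\Xi-\mathrm{Id}\|\le Ck^{-1/2}.$$

The last term of $\Xi$ is chosen to produce the cancellation

$$\langle v,\Xi(v)-v\rangle=-\langle\Pi v,\chi(v)v\rangle+\langle v,\chi(v)\Pi v\rangle=0 .$$

Hence $|\Xi(v)|^2=(1+O(1/k))|v|^2$. For large $K$, the map $\Xi$ is injective, its Jacobian determinant is $e^{O_K(1)}$, and its image contains the ball of half the radius.

Let $y$ list the slopes of $B$ on the cells of a shifted block. As in Lemma 8, apply Lemma 4 to $\sqrt m\,\Xi(Py)/\sigma$, with $a=O_K(1)$ and $\delta=C/k$. We obtain a vector $y'$ with the same law as $Py$, such that $|y'-\Xi(Py)|\le C/k$ outside an exceptional event. Consequently,

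$$|Py-y'-\Pi\psi(Py)|_1\le Ck^{-1/2}. \tag{5.9}$$

On each shifted block, sample $y'$ given $Py$ using fresh randomness. Define $B'$ by replacing $Py$ with $y'$, keeping the increment over the shifted block and the bridges on its cells. On the first and last half-blocks put $B'=B$. The increments, centred slopes and cell bridges of $B$ are independent, so $B'$ is again a Brownian motion.

**Lemma 9.**

$$\limsup_{\varepsilon\to0}\frac{\|S-B'\|_p^*}L\le\frac{\kappa_n}2+C_0\sqrt\eta+\frac{C_0}{\log R}+\frac{C_R}{\sqrt K}.$$

*Proof.* Both $S$ and $B'$ are martingales with bounded bracket density. Their largest oscillation on a cell has $L^p$ norm at most $C_0\sqrt{mL}\le C_0\sqrt\eta L$. The path $X^0-B$ is controlled by (5.8). It remains to bound

$$E=(S-X^0)+(B-B')$$

at the ends of cells.

Let $y_i$ be the slope of $B$ on the $i$th cell. Outside exceptional events, $|y|\le C$ on each level-zero block and each shifted block, so $|y-Py|_\infty\le Ck^{-1/2}$ there. On a level-zero block, $Py=\hat y$. By Lemma 8, (5.9) and (5.5), up to errors of $\ell^1$ norm $Ck^{-1/2}$ per block,

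- $S-X^0$ has slopes $P\psi(y)$ on each level-zero block;
- $B-B'$ has slopes $\Pi\psi(y)$ on each shifted block.

The actual slopes and their approximations both sum to zero on their respective blocks. So the errors do not accumulate, and they change $E$ by at most $Cm/\sqrt k$.

We compute the coefficient of a single vector $m\psi(y_i)$ in $E$. Measure time in units of $m_0$, so that its level-zero block is $[0,1]$. Suppose that the cell lies in $[0,\frac12]$, and let $u$ be its right end.

The term involving $P$ contributes $\mathbf 1_{s\ge u}-s$ on $[0,1]$. The term involving $\Pi$ contributes $|s|-\frac12$ on $[-\frac12,\frac12]$. Their sum is

$$\begin{cases}-s-\frac12,&-\frac12\le s\le0,\\[2pt] \mathbf 1_{s\ge u}-\frac12,&0\le s\le\frac12,\\[2pt] 1-s,&\frac12\le s\le1,\end{cases}$$

and it vanishes elsewhere. Its absolute value is at most $\frac12$. Cells in $[\frac12,1]$ are symmetric.

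For the $k$ cells in the first and last half-blocks, the coefficient is at most one in absolute value. By (5.4), their total contribution is $O_K(1)$ in $L^p$. Apart from this contribution, (5.4) gives

$$\max_l|E_{lm}|\le\frac{\kappa_n+o(1)}2\,\max_l\sum_{|i-l|\le k}\frac{m|y_i|^2}{2\sigma^2}+\frac{CL}{\sqrt K}.$$

Each sum has a Gamma distribution with scale one and shape $O_K(1)$. There are at most $N$ sums. By a union bound, their maximum has $L^p$ norm at most $(1+o(1))L$. ∎

### 5.6 The differential equation

Fix $j\geq0$. Let $\mathcal F_i$ be generated by $g$ up to time $im_j$, together with the cell bridges and the auxiliary randomness of levels at most $j$ inside $[0,im_j]$. Given $\mathcal F_i$, the construction of $S,X^0,\dots,X^j$ on the next block is a copy of the construction on the first block, started from $g_{im_j}$. All our estimates are uniform in this starting point.

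On that block, each of these processes has conditionally centred increment and Lévy area. For $S$ and its linear interpolations, this follows from the martingale property. Adding independent Brownian bridges preserves it.

**Coarse levels.** Let $j\ge1$. On one block write $X^{j-1}-X^j=D^0+D^1$, where $D^0$ is piecewise linear with increments $\mu$. After rescaling, we apply Lemma 5(ii) twice.

First compare $X^j$ with $X^j+D^0$. Each is a single Brownian bridge plus a path determined by the boundary data, which are independent of the bridge. By (2.1) and $|\mu|_1\le C_0$, they are regular with a constant independent of $\eta,R,K$. The parameter $\theta$ for this comparison is at most $C_0\varepsilon$.

Next compare $X^j+D^0$ with $X^{j-1}$. They are $\mathcal G_{j-1}$-measurable piecewise linear paths plus the same $R$ independent bridges. They are regular in a common filtration, with a constant depending on $R$. By (5.1), the parameter $\theta$ for this comparison is at most $C_R\varepsilon r^3/\sqrt{m_{j-1}}$.

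When we add the two expansions, the area of the intermediate path cancels. The remaining areas have mean zero. Thus (4.4) holds with $\theta=\varepsilon\theta_j$, after enlarging the constants in $\theta_j$.

Lemma 6 uses only the regularity constant of $X^j$. With (5.8), it gives

$$\|Y^{X^{j-1}}-Y^{X^j}\|_p^*\le C_0\varepsilon\theta_j .$$

The paths $X^J$ and $B$ differ by a linear path that is independent of their common bridge. Lemma 5(ii) gives $\|Y^{X^J}-Y^B\|^*_p\le C\varepsilon r$. Summing over the levels,

$$\varepsilon\|X^0-B\|_p^*+\|Y^{X^0}-Y^B\|_p^*\le\Big(\frac{C_0}{\log R}+\frac{C_R}{\sqrt K}+o(1)\Big)\varepsilon L. \tag{5.10}$$

**The two fine steps.** Apply Lemmas 5(i) and 6 to $(X^0,S)$ on the blocks of level zero. Apply them also to $(B,B')$ on the shifted blocks and the two end half-blocks, where the pairs of increment processes are independent. In both cases $\sqrt h=\varepsilon\sqrt{m_0}=o(\varepsilon L)$. Thus, in $\|\cdot\|_p^*$,

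$$\begin{aligned}
Y^S-Y^{X^0}&=\varepsilon V(Y^S_{\lfloor\cdot\rfloor})(S-X^0)+o(\varepsilon L),\\
Y^B-Y^{B'}&=\varepsilon V(Y^{B'}_{\lfloor\cdot\rfloor})(B-B')+o(\varepsilon L).
\end{aligned} \tag{5.11}$$

The differences $S-X^0$ and $B-B'$ vanish on grids of mesh $m_0$. By sub-Gaussian bounds on each block, they are $O_K(L)$ in every $\|\cdot\|^*_q$. In particular, (5.10) and (5.11) show that $Y^S-Y^{B'}\to0$ uniformly in probability.

By (4.1) and a union bound, the largest oscillation of these two solutions on a block also tends to zero in probability. Since $V$ is bounded and Lipschitz, Hölder's inequality lets us replace both coefficients in (5.11) by $V(Y^{B'})$, at a cost $o(\varepsilon L)$. Together with (5.10), this gives

$$\limsup_{\varepsilon\to0}\frac{\|Y^S-Y^{B'}-\varepsilon V(Y^{B'})(S-B')\|_p^*}{\varepsilon L}\le\frac{C_0}{\log R}+\frac{C_R}{\sqrt K}. \tag{5.12}$$

**Conclusion.** Restore the distinction between $\sigma$ and $\sigma_\varepsilon$, and put $W_t=(\sigma/\sigma_\varepsilon)\,\varepsilon B'_{t/\varepsilon^2}$. Since $\sigma/\sigma_\varepsilon=1+O(\varepsilon)$, this factor changes the rescaled driver and its solution by $O(\varepsilon)$. Replacing $S$ by $Z$ has the same cost, by Lemma 7 and the boundedness of $S-Z$.

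In Lemma 9 and (5.12), take $\eta$ small, then $R$ large, then $K$ large. The error terms become arbitrarily small. The constants depend on $V$ only through $d$ and $\|V\|_{C^4}$, so a diagonal choice of the parameters as $\varepsilon\to0$ works for all $p$ and $V$ at once. Since $\varepsilon L/2\sim\rho_\varepsilon$, Theorem 2 follows. ∎

## 6. Proof of Theorem 1

**Localization.** Embed the component of $OM$ containing $u_0$ properly in some $\mathbb R^d$. By stochastic completeness, there is a compact set $\mathcal C$ that contains $U[0,T]$ with probability as close to one as we wish. Choose a compact neighbourhood $\mathcal C'$ of $\mathcal C$ in this component. Choose $V$ smooth and compactly supported, with $V(u)e=H_u(e)$ for frames $u$ near $\mathcal C'$.

The processes $U$ and $U^\varepsilon$ coincide with $Y^W$ and $Y^{Z^\varepsilon}$ until they leave $\mathcal C'$. Under the coupling of Theorem 2, the probability that $U$ stays in $\mathcal C$ while $U^\varepsilon$ leaves $\mathcal C'$ therefore tends to zero. For statements in probability, we may assume that both stay in $\mathcal C'$.

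For $u,u'\in\mathcal C'$ and $e\in\mathbb R^n$, both $\operatorname{dist}(u,u')$ and $\operatorname{dist}(\pi u,\pi u')$ equal

$$|e|+O\big(|u'-u-V(u)e|+|e|^2\big). \tag{6.1}$$

Indeed, for small $e$ the time-one flow of $H(e)$ takes $u$ to $u+V(u)e+O(|e|^2)$, along the horizontal lift of a minimizing geodesic of length $|e|$. On compact sets, both distances are Lipschitz for the Euclidean metric. When $|e|$ is bounded below, the assertion is trivial.

**Upper bound.** Apply (6.1) with $e=Z^\varepsilon_t-W_t$. Theorem 2 gives

$$\sup_{t\le T}\operatorname{dist}(U^\varepsilon_t,U_t)=\sup_{t\le T}|Z^\varepsilon_t-W_t|+o_{\mathbb P}(\rho_\varepsilon). \tag{6.2}$$

For every $p$, Markov's inequality gives

$$\limsup_{\varepsilon\to0}\mathbb P\Big(\sup_t|Z_t^\varepsilon-W_t|>(\kappa_n+\delta)\rho_\varepsilon\Big)\le\Big(\frac{\kappa_n}{\kappa_n+\delta}\Big)^p .$$

Letting $p\to\infty$ shows that the left side of (6.2) is at most $(\kappa_n+o_{\mathbb P}(1))\rho_\varepsilon$.

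**Lower bound.** We use the Erdős–Rényi argument [10]. Let $a\in(0,1)$ be a radius at which the maximum defining $\kappa_n$ is attained. Put $t=L/I(a)$ and $h=\varepsilon^2t$. The interval $[0,N]$ contains $e^{(1+o(1))L}$ consecutive windows of length $t$. We claim that, in probability,

$$\frac1t\max_i|S_{(i+1)t}-S_{it}|\to a,\qquad\frac1{\varepsilon t}\max_i|W_{(i+1)h}-W_{ih}|\to\sqrt{2\sigma^2I(a)} . \tag{6.3}$$

For $a<a'<1$, (2.3) and a union bound show that, with probability tending to one, no increment of $S$ exceeds $a't$. For $0<a'<a$, each increment exceeds $a't$ with conditional probability at least $N^{-1+c}$ given the past, for some $c>0$. So at least one does, with probability tending to one. This proves the first limit. The second follows in the same way from Gaussian tails.

For a path $c$ in $M$, define

$$\omega(c)=\max_{i:\,(i+1)h\le T}\operatorname{dist}(c_{ih},c_{(i+1)h}).$$

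For the drivers $W$ and $\varepsilon S_{\cdot/\varepsilon^2}$, the first-order remainder in (4.1) and the squared increment are $O(h)$ in $L^4$ on each window. Their maxima over all windows are therefore $O(h^{3/4})=o(\rho_\varepsilon)$ in $L^4$. By Lemma 7, (6.1) and (6.3),

$$\frac{\omega(\pi U^\varepsilon)}{\varepsilon t}\to a,\qquad\frac{\omega(\pi U)}{\varepsilon t}\to\sqrt{2\sigma^2I(a)}$$

in probability. These limits concern only the marginal laws, so they hold under every coupling.

The functional $\omega$ is 2-Lipschitz for the uniform metric. Under every coupling, therefore,

$$\sup_{s\le T}\operatorname{dist}(\pi U^\varepsilon_s,\pi U_s)\ \ge\ \frac{\varepsilon L}2\left(\frac{\big|\sqrt{2\sigma^2I(a)}-a\big|}{I(a)}-o_{\mathbb P}(1)\right)=(\kappa_n-o_{\mathbb P}(1))\rho_\varepsilon .$$

This proves (b). Since $\pi$ does not increase distances, (b) and the upper bound prove (a).

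**Wasserstein distances.** If $M$ is compact, no localization is needed. Then (6.1) and Theorem 2 give (6.2) with an error that is $o(\rho_\varepsilon)$ in every $L^p$. If $M=\mathbb R^n$, (6.2) holds with no error. In both cases,

$$\mathcal W_p(\pi U^\varepsilon,\pi U)\le\mathcal W_p(U^\varepsilon,U)\le(\kappa_n+o(1))\rho_\varepsilon .$$

Part (b) gives the matching lower bound. This proves (c). ∎
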